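\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bF}{{\mathbf F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Liouville theorems for gradient systems]{Liouville theorems for parabolic systems with gradient structure: general nonlinearities and the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quittner proved that the system $U_t-\Delta U=\nabla G(U)$ has no nontrivial entire solutions in a given class if it has no nontrivial stationary ones, provided $\nabla G$ is homogeneous of degree $p\in(1,p_S)$, where $p_S$ is the Sobolev exponent. We determine the exact range of this principle: it holds for $p\le p_S$ and fails for every $p>p_S$. Our positive result requires no homogeneity, not even asymptotically, allows unequal diffusion coefficients, and also applies in a halfspace. It assumes an at most critical growth condition and the elliptic Liouville property for the nonlinearity and its scaling limits. Counterexamples show that, for $n\ge3$, neither the growth condition nor the scaling limits can be omitted. As an application, the equation $u_t-\Delta u=f(u)$ with $f>0$ has no positive bounded entire solution if $f(u)/u^p$ is nonincreasing for some $p<p_S$. In dimension two the same is true for every locally Lipschitz $f>0$.
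\end{abstract}

\maketitle

\section{Introduction}

Universal bounds, blow-up rates and decay rates for a superlinear parabolic problem can be deduced from the nonexistence of entire solutions, that is, solutions defined for all real times; see \cite{PQS1,PQS2}. Much more is known about stationary solutions than about entire ones, so one would like to know when the elliptic Liouville theorem implies the parabolic one. We study this question for
\begin{equation}\label{model}
U_t-\Delta U=F(U)\quad\hbox{in }\R^n\times\R,\qquad F=\nabla G:\R^N\to\R^N.
\end{equation}

Let $p_S$ be the Sobolev exponent, and let $F$ be homogeneous of degree $p\in(1,p_S)$. Quittner proved the implication in \cite{Q1} under positivity assumptions, and in \cite[Theorem 1]{Q2} without them. Both proofs bootstrap bounds for the weighted energy of Giga and Kohn \cite{GK}. Quittner and Souplet \cite[Theorem 2.1]{QS24} extended the method to nonlinearities that are asymptotically $p$-homogeneous at the origin, again with $1<p<p_S$. They require the elliptic Liouville theorem for the limit nonlinearity as well, and the condition $F(U)\cdot U\ge(2+\eta)G(U)$ with $\eta>0$. They also give variants for $p\le n/(n-2)$. Very recently, Guo, Ouyang and Xie \cite{GOX} found a more direct argument, which they used for $(\partial_t-\Delta)^su=u^p$. Guo, Wang and Yuan \cite{GWY} treated the H\'enon equation and related cooperative systems by another method. These two papers concern subcritical power nonlinearities.

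It is natural to ask whether the implication holds for all $p>1$, or even for all gradient systems. The homoclinic solutions of the supercritical scalar equation in \cite{FY} do not decide this, since that equation has positive steady states. We prove the following.
\begin{itemize}
\item For homogeneous $F$ the implication is true if $p\le p_S$, and false in general for each $p>p_S$. It is true for all $p>1$ if the sign constraints defining the class of solutions are preserved by the flow.
\item Homogeneity can be replaced by a one-sided growth condition, which is void for $n\le2$, if the elliptic hypothesis is imposed on the scaling limits of $F$ too. These limits need not be unique or homogeneous. No superlinearity is needed, and the diffusion coefficients may differ.
\item For each $n\ge3$ there is a system \eqref{model} whose only stationary solution is zero, but which has a nontrivial bounded entire solution.
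\end{itemize}

Our positive results do not use similarity variables. As in \cite{Q1,Q2}, compactness shows that a solution with no stationary limit must dissipate energy near each point where it is almost maximal. As in \cite{GOX}, we then bound the measure of superlevel sets by the dissipation and iterate a local energy inequality. The new points are a covering argument that works for general relations between amplitude and length, and the treatment of critical growth, where the iteration only shows that the total dissipation is finite.

In the counterexamples we first construct the Gram matrix of the derivatives of the solution. The solution and the potential are then recovered by the Nash embedding theorem. This strategy is due to Tao \cite{T}, who used it to produce blow-up for defocusing dispersive systems. Here we need an entire solution, and we must also exclude all stationary ones.

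Among the applications is a parabolic counterpart of the theorem of Gidas and Spruck \cite{GS} for general scalar nonlinearities in the full subcritical range.

\section{Main results}

Set $p_S:=(n+2)/(n-2)$ for $n\ge3$ and $p_S:=\infty$ for $n\le2$. Let $\Omega$ be $\R^n$ or $\R^n_+:=\{x:x_1>0\}$, and let $D$ be a diagonal $N\times N$ matrix with positive diagonal entries. We consider
\begin{equation}\label{sys}
U_t-D\Delta U=F(U)\ \hbox{ in }\Omega\times\R,\qquad U=0\ \hbox{ on }\partial\Omega\times\R,
\end{equation}
where
\begin{equation}\label{FG}
F=\nabla G,\qquad G\in C^1(\R^N),\qquad G(0)=0.
\end{equation}
Solutions are understood to belong to $W^{2,1}_{q,loc}(\overline\Omega\times\R)$ for all $q<\infty$, and are extended by zero outside $\Omega$. This includes classical solutions, and all solutions are classical if the nonlinearity is locally H\"older continuous. For $z=(x,t)$ we put $\|z\|:=\max(|x|,|t|^{1/2})$, $Q(z,r):=\{z':\|z'-z\|<r\}$ and $Q_r:=Q(0,r)$.

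Fix a closed cone $K\subset\R^N$ and $M>0$. Assume that there are a nondecreasing function $L:(0,M]\to(0,\infty)$ and a constant $C_0$ such that
\begin{equation}\label{L1}
|F(\xi)|\le C_0L(|\xi|)|\xi|\qquad\hbox{for }\xi\in K,\ 0<|\xi|\le M,
\end{equation}
\begin{equation}\label{L2}
\hbox{if }n\ge3,\hbox{ then }\ L(\mu)\le C_0(\mu/\lambda)^{p_S-1}L(\lambda)\quad\hbox{for }0<\lambda\le\mu\le M.
\end{equation}
The length associated with the amplitude $\lambda$ is $\ell(\lambda):=L(\lambda)^{-1/2}$. Our basic result involves no Liouville hypothesis.

\begin{theorem}\label{thmA}
Assume \eqref{FG}--\eqref{L2}. Let $U$ be a nontrivial solution of \eqref{sys} with values in $K$ and $|U|\le M$. Then there exist $\lambda_k\in(0,M]$ and $(x_k,t_k)\in\Omega\times\R$ such that the functions
\begin{equation}\label{Vk}
V_k(y,s):=\lambda_k^{-1}U\bigl(x_k+\ell(\lambda_k)y,\ t_k+\ell(\lambda_k)^2s\bigr)
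\end{equation}
satisfy $|V_k|\le1$ on $Q_k$ and converge locally uniformly to a function $V\not\equiv0$ independent of $s$.
\end{theorem}

Call a set $\cK\subset C(\R^n,K)$ \emph{admissible} if it is closed under locally uniform convergence and under the maps $V\mapsto aV(x_0+b\,\cdot)$, where $a,b>0$ and $x_0\in\R^n$. For instance, given $I\subset\{1,\dots,N\}$, we may take
$$K_I:=\{\xi:\xi_i\ge0\hbox{ for }i\in I\},\qquad \cK_I:=C(\R^n,K_I).$$
If $n=1$, we may also impose upper bounds on the number of sign changes of given linear combinations of the components. Thus all classes in \cite[Theorems 1 and 3]{Q2} are covered. Set
$$F_\lambda(\xi):=\frac{F(\lambda\xi)}{\lambda L(\lambda)},\qquad \xi\in K,\ |\xi|\le1,\ 0<\lambda\le M.$$

\begin{corollary}\label{corA}
Assume \eqref{FG}--\eqref{L2} and let $\cK$ be admissible. Let the family $\{F_\lambda\}$ be equicontinuous, and let $\mathcal F$ be its uniform closure. Suppose that for each $\bar F\in\mathcal F$ the system $-D\Delta V=\bar F(V)$ has no nontrivial solution $V\in\cK$ with $|V|\le1$, either in $\R^n$, or in $\Omega$ with $V=0$ on $\partial\Omega$. Then \eqref{sys} has no nontrivial solution with $|U|\le M$ and $U(\cdot,t)\in\cK$ for all $t$.
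\end{corollary}

In the setting of \cite[Theorems 2.1 and 2.2]{QS24}, take for $L(\lambda)$ the supremum of $|F(\xi)|/|\xi|$ over $\xi\in K$, $0<|\xi|\le\lambda$. This function varies regularly at zero with index $p-1<p_S-1$, so \eqref{L2} holds. The set $\mathcal F$ consists of the rescalings of $F$ and one homogeneous limit. Hence the condition $F(U)\cdot U\ge(2+\eta)G(U)$ in those theorems is unnecessary.

For homogeneous nonlinearities, that is,
\begin{equation}\label{hom}
F(\lambda\xi)=\lambda^pF(\xi)\qquad(\lambda>0,\ \xi\in\R^N),
\end{equation}
we obtain the following extension of \cite[Theorems 1 and 3]{Q2}.

\begin{theorem}\label{thmB}
Assume \eqref{FG} and \eqref{hom} with $p>1$, and one of the following:
\begin{itemize}
\item[(a)] $p\le p_S$ and $\cK$ is admissible;
\item[(b)] $D$ is the identity, $\cK=\cK_I$, and $F_i(\xi)\ge0$ whenever $i\in I$, $\xi\in K_I$ and $\xi_i=0$.
\end{itemize}
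Suppose that neither \eqref{sys} nor the same system in $\R^n$ has a nontrivial bounded stationary solution in $\cK$. Then every solution of \eqref{sys} with $U(\cdot,t)\in\cK$ for all $t$, bounded or not, is zero.
\end{theorem}

These results are sharp in the following sense.

\begin{theorem}\label{thmC}
Let $n\ge3$ and $p>p_S$. There exist $N$, $C>0$ and a smooth function $U:\R^n\times\R\to[0,\infty)^N$ such that
\begin{equation}\label{decay}
C^{-1}\le(1+|x|^2+|t|)^{1/(p-1)}|U(x,t)|\le C
\end{equation}
and both of the following hold.

{\rm(i)} $U$ solves a system \eqref{model} which satisfies \eqref{hom} and has no nontrivial nonnegative stationary solution.

{\rm(ii)} For any $q\in(1,n/(n-2))$, $U$ solves a system \eqref{model} with $|F(\xi)|=O(|\xi|^q)$ as $\xi\to0$ which has no nontrivial stationary solution at all.

In both cases $G(0)=0$ and $G\in C^{1+\alpha}_{loc}(\R^N)$ for some $\alpha>0$.
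\end{theorem}

By (i), the statement of \cite[Theorem 1]{Q2} is false for every $p>p_S$, and the exponent in \eqref{L2} cannot be increased. In (ii), conditions \eqref{L1} and \eqref{L2} hold with $L(\lambda)=\lambda^{q-1}$. So in Corollary~\ref{corA} it is not enough to assume the elliptic Liouville theorem for $F$ alone. We do not know whether such examples exist for $n\le2$.

\section{Applications}

Consider the scalar equation
\begin{equation}\label{scal}
u_t-\Delta u=f(u)\quad\hbox{in }\R^n\times\R.
\end{equation}

\begin{theorem}\label{thmD}
Let $f\in C([0,\infty))$ be positive on $(0,\infty)$. Equation \eqref{scal} has no positive bounded solution in either of the following cases:
\begin{itemize}
\item[(i)] $n\le2$ and $f$ is locally Lipschitz on $[0,\infty)$;
\item[(ii)] $n\ge3$, the function $h(s):=s^{-p_S}f(s)$ is nonincreasing, and
\begin{equation}\label{strict}
\liminf_{s\to0+}h(\theta s)/h(s)>1\quad\hbox{for some }\theta\in(0,1).
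\end{equation}
\end{itemize}
In particular, {\rm(ii)} applies if $n\ge3$ and $s^{-p}f(s)$ is nonincreasing for some $p<p_S$.
\end{theorem}

For $n=1$ see \cite{P}. Souplet \cite[Section 5]{S} pointed out that the parabolic analogue of the elliptic Liouville theorem for general $f$ was unknown, and obtained results for $p<n(n+2)/(n-1)^2$. For larger $p$, the results of \cite{QS24} require regular variation at zero. They do not cover, for example, $f(s)=s^p(2+\sin(\eps\log s))$ with $0<\eps<p_S-p$, to which Theorem~\ref{thmD} applies. The case $f(s)=s^{p_S}$ shows that \eqref{strict} cannot simply be deleted. We leave open whether it suffices that $h$ be nonconstant in every neighbourhood of zero, as it does in the elliptic case \cite{LZ}.

The next example has unequal diffusion coefficients.

\begin{corollary}
Let $n\le3$ and $d_1,\dots,d_N>0$. Let $(b_{ij})$ be a symmetric matrix with $\sum b_{ij}\xi_i\xi_j>0$ for all nonzero $\xi\in[0,\infty)^N$. Then the system
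$$\partial_tu_i-d_i\Delta u_i=\sum_jb_{ij}u_j^2u_i,\qquad i=1,\dots,N,$$
has no nontrivial nonnegative solution in $\R^n\times\R$.
\end{corollary}

Indeed, the substitution $v_i=\sqrt{d_i}\,u_i$ turns the stationary system into one with $d_i=1$ and with the matrix $(b_{ij}/(d_id_j))$, which has the same two properties. By \cite{QS12}, for $n\le3$ such a system has no nontrivial bounded nonnegative solution. So Theorem~\ref{thmB}(a) applies.

\section{Proof of Theorem~\ref{thmA}}

Suppose that no sequence \eqref{Vk} with the stated properties exists. Set
$$\cD(R):=\int_{Q_R}|U_t|^2\,dx\,dt,\qquad 0<R\le\infty.$$
We will show that $\cD(\infty)$ is both positive and zero. The constants $C$ may depend on $U$ and the data, but not on $R$, on the summation indices, or on the parameters $\delta$ and $\Lambda$ introduced below.

\smallskip\noindent{\bf Step 1: Energy inequalities.}
Let $\zeta\in C_c^\infty(\R^{n+1})$. Multiply \eqref{sys} by $U_t\zeta^2$ and by $U\zeta^2$, integrate by parts and use Young's inequality. (The first computation is justified by mollifying in time.) There are no boundary terms, and we get
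\begin{align}
\int|U_t|^2\zeta^2&\le C\int(|\nabla\zeta|^2+|\zeta\zeta_t|)(|\nabla U|^2+|G(U)|),\label{en1}\\
\int|\nabla U|^2\zeta^2&\le C\int(|\nabla\zeta|^2+|\zeta\zeta_t|)|U|^2+C\int\zeta^2|U||F(U)|.\label{en2}
\end{align}
Only \eqref{FG} has been used so far. Integrating \eqref{L1} along rays gives $|G(U)|\le CL(|U|)|U|^2$, where we put $L(0):=0$. In \eqref{en1} take a standard cutoff equal to $1$ on $Q_R$ and supported in $Q_{2R}$. In \eqref{en2} take one equal to $1$ on $Q_{2R}\setminus Q_R$ and supported in $S_R:=Q_{3R}\setminus Q_{R/2}$. Then
\begin{equation}\label{en}
\cD(R)\le CR^{-2}\int_{S_R}\bigl(R^{-2}+L(|U|)\bigr)|U|^2.
\end{equation}
In particular, $\cD(R)\le CR^n$ for $R\ge1$.

\smallskip\noindent{\bf Step 2: Dissipation near peaks.}
For $j=0,1,\dots$ set
$$\mu_j:=2^{-j}M,\quad \ell_j:=\ell(\mu_j),\quad E_j:=\mu_j^2\ell_j^{n-2},\quad A_j:=\{z:|U(z)|>\mu_{j+1}\}.$$
The sequence $\ell_j$ is nondecreasing. This fact for $n\le2$, and \eqref{L2} for $n\ge3$, give
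\begin{equation}\label{Emon}
E_j\le CE_i\qquad\hbox{for }j\ge i.
\end{equation}
Given an integer $k\ge1$, call $z$ a \emph{$j$-peak} if $z\in A_j$ and $|U|\le\mu_j$ on $Q(z,3k\ell_j)$.

\begin{lemma}\label{peak}
There is $k$ such that, for every $j$ and every $j$-peak $z$,
$$\int_{Q(z,k\ell_j)}|U_t|^2\ge E_j/k.$$
\end{lemma}

\begin{proof}
Otherwise, for each $k$ the inequality fails at some $j_k$-peak $(x_k,t_k)$. Define $V_k$ by \eqref{Vk} with $\lambda_k:=\mu_{j_k}$. Then
$$|V_k(0,0)|>\tfrac12,\qquad |V_k|\le1\hbox{ on }Q_{3k},\qquad \int_{Q_k}|\partial_sV_k|^2<1/k.$$
In the part of $Q_{3k}$ lying in the rescaled domain we have
\begin{equation}\label{eqVk}
\partial_sV_k-D\Delta V_k=F_{\lambda_k}(V_k),
\end{equation}
and the right-hand side is bounded by $C_0$. By interior and boundary $L^q$ estimates, a subsequence converges locally uniformly. Its limit is nontrivial and independent of $s$, contrary to our assumption.
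\end{proof}

Fix this $k$ from now on. For each $i$, let $\cP_i$ be a maximal set of $i$-peaks with mutual distances at least $2k\ell_i$. Then
\begin{equation}\label{disj}
\hbox{the cylinders }Q(z,k\ell_i),\ z\in\cP_i,\ i\ge0,\hbox{ are pairwise disjoint.}
\end{equation}
This is clear for equal indices. If $z\in\cP_i$, $z'\in\cP_j$ and $i<j$, then $|U(z)|>\mu_j$, so that $\|z-z'\|\ge3k\ell_j>k\ell_i+k\ell_j$.

Every point of $A_0$ is a $0$-peak. If $z\in A_j$ is not a $j$-peak, then $Q(z,3k\ell_j)$ contains a point of $A_{j-1}$. Repeating this, we reach an $i$-peak with $i\le j$, and that peak lies within distance $2k\ell_i$ of $\cP_i$. Hence
\begin{equation}\label{cover}
A_j\subset\bigcup_{i\le j}\ \bigcup_{z\in\cP_i}Q(z,3kd_{ij}),\qquad d_{ij}:=\ell_i+\dots+\ell_j.
\end{equation}
Since $U\not\equiv0$, some $\cP_i$ is nonempty. By Lemma~\ref{peak}, $\cD(\infty)>0$.

\smallskip\noindent{\bf Step 3: Estimates of sums.}
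Let $\theta\in\{n,n+2\}$. For $i\le m\le j$ we have
$\ell_m\le2^{(m-j)/\theta}\bigl(\sum_{l=i}^j2^{j-l}\ell_l^\theta\bigr)^{1/\theta}$.
Summing over $m$ gives $d_{ij}^\theta\le C\sum_{m=i}^j2^{j-m}\ell_m^\theta$. As $\mu_j^2\ell_j^{-2}\le4^{m-j}\mu_m^2\ell_m^{-2}$, it follows that
\begin{equation}\label{sum1}
\mu_j^2\ell_j^{-2}d_{ij}^\theta\le C\sum_{m=i}^j2^{m-j}\mu_m^2\ell_m^{\theta-2}.
\end{equation}
We claim that, for $i\le J$,
\begin{equation}\label{sum2}
\sum_{j=i}^J\mu_j^2\ell_j^{-2}d_{ij}^{n+2}\le C\sum_{m=i}^J\mu_m^2\ell_m^n\le C\ell_J^2E_i.
\end{equation}
The first inequality follows from \eqref{sum1}. For the second, given an integer $l\ge0$, group together the indices $m\in[i,J]$ with $2^{-l-1}\ell_J<\ell_m\le2^{-l}\ell_J$. If $m'$ is the smallest index in the group, then the group contributes at most
$C\mu_{m'}^2\ell_{m'}^n=C\ell_{m'}^2E_{m'}\le C4^{-l}\ell_J^2E_i$,
by \eqref{Emon}. Summation over $l$ proves the claim.

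\smallskip\noindent{\bf Step 4: The iteration.}
Set $r_j:=d_{0j}$, so that $r_j\to\infty$. Let $0<\delta\le1/(4k)$ and $R\ge r_0/\delta$, and define $J$ by
$$r_J\le\delta R<r_{J+1}.$$
Let $n_i$ be the number of points $z\in\cP_i$ with $Q(z,k\ell_i)\subset Q_{2R}$. By Lemma~\ref{peak} and \eqref{disj},
\begin{equation}\label{count}
\sum_in_iE_i\le k\cD(2R).
\end{equation}
If $j\le J$ and a cylinder in \eqref{cover} meets $Q_R$, then its centre is counted in $n_i$, because $4kr_J\le R$. Therefore
$$|A_j\cap Q_R|\le C\sum_{i\le j}n_id_{ij}^{n+2}\qquad(j\le J).$$
At points where $\mu_{j+1}<|U|\le\mu_j$ with $j\le J$, we have $(R^{-2}+L(|U|))|U|^2\le2\mu_j^2\ell_j^{-2}$. At all other points $|U|\le\mu_{J+1}$. Thus \eqref{en}, \eqref{sum2} and \eqref{count} yield
\begin{equation}\label{iter}
\cD(R/3)\le CR^{-2}\sum_{i\le J}n_i\sum_{j=i}^J\mu_j^2\ell_j^{-2}d_{ij}^{n+2}+e(R)\le C_1\delta^2\cD(2R)+e(R),
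\end{equation}
where $C_1$ does not depend on $\delta$, and
$e(R):=C\mu_{J+1}^2(R^{n-2}+R^n\ell_{J+1}^{-2})$.

Now fix $\delta$ so small that $C_1\delta^2\le6^{-n-1}$. Using $R<r_{J+1}/\delta$, $\ell_{J+1}\le r_{J+1}$ and \eqref{sum1} with $\theta=n$, we find
$$e(R)\le C\delta^{-n}\mu_{J+1}^2\ell_{J+1}^{-2}r_{J+1}^n+\frac CR\le C\delta^{-n}\sum_{m=0}^{J+1}2^{m-J}E_m+\frac CR.$$
(The term $C/R$ is needed only for $n=1$.) By \eqref{Emon}, $e$ is bounded. Moreover, if $E_j\to0$, then $e(R)\to0$ as $R\to\infty$. Apply \eqref{iter} with $R,6R,6^2R,\dots$ in turn and recall that $\cD(R)\le CR^n$. This gives $\cD(R/3)\le2\sup_{R'\ge R}e(R')$, hence
$$\cD(\infty)\le2\limsup_{R\to\infty}e(R)<\infty.$$
If $E_j\to0$, then $\cD(\infty)=0$, which contradicts Step 2.

\smallskip\noindent{\bf Step 5: The critical case.}
Suppose that $E_j\not\to0$. Then $n\ge3$, and \eqref{Emon} shows that $C^{-1}\le E_j\le C$ for all $j$. Thus $\ell_j$ is comparable to $2^{2j/(n-2)}$, and $r_j\le C\ell_j$. Since $\cD(\infty)<\infty$, Lemma~\ref{peak} and \eqref{disj} show that $\bigcup_i\cP_i$ is finite. By \eqref{cover}, $\|z\|\le C\ell_j$ on $A_j$. Using this at points where $\mu_{j+1}<|U|\le\mu_j$, we obtain
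\begin{equation}\label{pw}
|U(z)|^2\le C\|z\|^{2-n},\qquad L(|U(z)|)\le C\|z\|^{-2}.
\end{equation}
Consequently, \eqref{en} gives $\cD(R)\le CR^{-4}\int_{S_R}|U|^2$.

Let $\Lambda>1$ and $(x,t)\in S_R$ with $t\ge0$. Then
$$|U(x,t)|^2\le2|U(x,t+\Lambda R^2)|^2+2\Lambda R^2\int_t^{t+\Lambda R^2}|U_t(x,\tau)|^2\,d\tau,$$
and the segment of integration lies outside $Q_{R/2}$. For $t<0$ we use $t-\Lambda R^2$ instead. Integrating over $S_R$ and using \eqref{pw}, we get
$$\cD(R)\le C\Lambda^{-(n-2)/2}+C\Lambda\bigl(\cD(\infty)-\cD(R/2)\bigr).$$
Let $R\to\infty$ and then $\Lambda\to\infty$. Again $\cD(\infty)=0$, a contradiction. \qed

\section{Proof of Corollary~\ref{corA} and Theorem~\ref{thmB}}

Suppose that the solution excluded in Corollary~\ref{corA} exists, and take $V_k\to V$ from Theorem~\ref{thmA}. Then $V\in\cK$ and $|V|\le1$. Along a subsequence, $F_{\lambda_k}\to\bar F\in\mathcal F$ uniformly, and the rescaled domains converge to $\R^n$ or to a translate of $\Omega$. Passing to the limit in \eqref{eqVk}, we see that a translate of $V$ is one of the excluded stationary solutions. This proves the corollary.

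Now suppose that $U$ is a nontrivial solution as in Theorem~\ref{thmB}, and set $m:=|U|^{(p-1)/2}$. The doubling lemma \cite[Lemma 5.1]{PQS1} provides points $z_k$ with $m(z_k)>0$ and $m\le2m(z_k)$ on $Q(z_k,k/m(z_k))$. Rescale about $z_k$ with amplitude $|U(z_k)|$ and length $1/m(z_k)$. A subsequence converges to a nontrivial bounded solution with time slices in $\cK$, defined in $\R^n$ or in a translate of $\Omega$. So it is enough to consider bounded $U$.

In case (a), apply Corollary~\ref{corA} with $L(\lambda)=\lambda^{p-1}$, for which $\mathcal F=\{F\}$.

In case (b) we may assume $p>p_S$. Let $\xi$ maximize $G$ on $\{\eta\in K_I:|\eta|=1\}$ and set $\mu:=(p+1)G(\xi)$. The function $G(\eta)-G(\xi)|\eta|^{p+1}$ attains its maximum over $K_I$ at $\xi$. Hence $F_i(\xi)-\mu\xi_i=0$, unless $i\in I$ and $\xi_i=0$. In that case $F_i(\xi)\le0$, and equality holds by (b). Thus $F(\xi)=\mu\xi$.

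If $\mu=0$, then $\xi$ is a constant solution. If $\mu>0$, then $-\Delta u=\mu u^p$ has a positive bounded solution in $\R^n$ because $p>p_S$ (see \cite[Section 9]{QSb}), and $u\xi$ is a stationary solution. Both possibilities are excluded, so $\mu<0$. The function $w:=|U|^2$ then satisfies
$$w_t-\Delta w\le2(p+1)G(U)\le-2|\mu|w^{(p+1)/2}.$$
Comparison with the corresponding ODE gives $w(x,t)\le C(t+T)^{-2/(p-1)}$ for $t>-T$, with $C$ independent of $T$. Letting $T\to\infty$ yields $U\equiv0$. \qed

\section{Proof of Theorem~\ref{thmC}}

Set
$$\beta:=\frac1{p-1},\qquad \nu:=2\beta(p+1)=4\beta+2,\qquad \kappa:=n-\nu.$$
The assumption $p>p_S$ means that $\kappa>0$. We write $\partial_0:=\partial_t$ and $P:=\partial_t-\Delta_x$. The indices $i,j$ run from $1$ to $n$, and $l,m$ from $0$ to $n$. A function or tensor has \emph{degree} $d$ if its pullback under $(x,t)\mapsto(\lambda x,\lambda^2t)$ is $\lambda^d$ times itself. These dilations are generated by $Z:=x\cdot\nabla+2t\partial_t$.

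For a function $w$ and a symmetric tensor $g=(g_{lm})$, set $\tr g:=\sum_ig_{ii}$ and define a one-form $\omega[w,g]$ by
$$\omega_l[w,g]:=g_{0l}-\sum_i\partial_ig_{il}+\frac1\nu\partial_l\tr g-\frac1{2(p+1)}\partial_lPw.$$
This is a linear operator with constant coefficients. If $W$ is vector-valued, $w=|W|^2$ and $g_{lm}=\partial_lW\cdot\partial_mW$, then $W\cdot PW=\frac12Pw+\tr g$. Since $\frac1\nu=\frac12-\frac1{p+1}$, we get
\begin{equation}\label{omega}
\omega_l[w,g]=PW\cdot\partial_lW-\frac1{p+1}\partial_l(W\cdot PW).
\end{equation}
This vanishes if $PW=\nabla G(W)$ with a $(p+1)$-homogeneous $G$. We will solve $\omega[w,g]=0$ first, and construct $W$ and $G$ afterwards.

\smallskip\noindent{\bf Step 1: A self-similar solution of $\omega=0$.}

\begin{lemma}\label{ss}
On $\R^{n+1}\setminus\{0\}$ there exist a smooth function $w>0$ and a smooth Riemannian metric $g$, both of degree $-4\beta$, such that $\omega[w,g]=0$ and $g(Z,\cdot)=-\beta\,dw$.
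\end{lemma}

\begin{proof}
Set
$$s:=|x|^2,\qquad y:=s+2\kappa t,\qquad \rho:=(s^2+y^2)^{1/4},\qquad \phi:=\rho^{-2\beta}.$$
The scalar functions in this proof are smooth functions of $(s,t)\ne(0,0)$, and the subscripts $s,t$ denote derivatives in these variables. By \eqref{omega},
$$\omega[\phi^2,d\phi\otimes d\phi]=-\frac{\phi^{p+1}}{p+1}\,d(\phi^{-p}P\phi)=:-\sigma_0\,dt-\sigma_1\,ds.$$
The functions $\sigma_0,\sigma_1$ have degree $-\nu-2$. Since $\phi^{-p}P\phi$ has degree zero, $t\sigma_0+s\sigma_1=0$. Define
$$h:=B\rho^{-\nu}+B'y\rho^{-\nu-2},\qquad a:=\frac{\sigma_0-h_t}y,\qquad b:=2(ta-h_s+\sigma_1),$$
with constants $B,B'$ chosen as follows. We have $\rho_t=\kappa y\rho^{-3}$, so $h_t=2\kappa B'\rho^{-\nu-2}$ on the ray $\{y=0,\ s>0\}$. By homogeneity we can choose $B'$, independently of $B$, so that $h_t=\sigma_0$ on this ray. Then $a$ is smooth for $s\ge0$, $(s,t)\ne(0,0)$, and
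$a=B\kappa\nu\rho^{-\nu-4}+a_1$,
where $a_1$ has degree $-\nu-4$ and does not depend on $B$. Fix $B$ so large that $a>0$ and $h>0$.

Euler's relation $2sh_s+2th_t=-\nu h$ gives
\begin{equation}\label{sb}
sb=2sta+\nu h+2t(h_t-\sigma_0)=\nu h-4\kappa t^2a.
\end{equation}
Consider the smooth tensor
$$A:=a\,|2t\,dx-x\,dt|^2+\frac b{n-1}\bigl(s|dx|^2-(x\cdot dx)^2\bigr),$$
which has degree $2-\nu=-4\beta$. Its components are
$$A_{00}=sa,\qquad A_{0j}=-2tax_j,\qquad A_{ij}=4t^2a\,\delta_{ij}+\frac b{n-1}(s\delta_{ij}-x_ix_j).$$
Thus $\sum_i\partial_iA_{ij}=\partial_j(4t^2a)-bx_j$, and $\tr A=\nu(h+4t^2a)$ by \eqref{sb}. Using also $2sa_s+2ta_t=-(\nu+4)a$, we obtain
\begin{align*}
\omega_j[0,A]&=(-2ta+b+2h_s)x_j=2\sigma_1x_j,\\
\omega_0[0,A]&=sa+2t(na+2sa_s)+h_t+8ta+4t^2a_t=ya+h_t=\sigma_0.
\end{align*}
Hence $w:=\phi^2$ and $g:=d\phi\otimes d\phi+A$ satisfy $\omega[w,g]=0$.

For $r:=|x|>0$, \eqref{sb} gives
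$$A=a(2t\,dr-r\,dt)^2+\frac{\nu h+4(\nu-1)t^2a}{n-1}\,(|dx|^2-dr^2),$$
while $A=4t^2a|dx|^2$ at $x=0$. In both cases $A\ge0$ and its kernel is spanned by $Z$. Since $Z\phi=-2\beta\phi\ne0$, the tensor $g$ is positive definite, and $g(Z,\cdot)=-2\beta\phi\,d\phi=-\beta\,dw$.
\end{proof}

\smallskip\noindent{\bf Step 2: Removal of the singularity.}
The functions $w$, $\partial_lw$ and $g_{lm}$ have degrees at least $-\nu-2>-n-2$, so they are locally integrable in $\R^{n+1}$. A homogeneous distribution supported at the origin is zero if its degree exceeds $-n-2$. Consequently $w\in W^{1,1}_{loc}(\R^{n+1})$. For the same reason the distributions $\omega_l[w,g]$, whose degrees are $-\nu-1$ or $-\nu-2$, vanish in all of $\R^{n+1}$.

Let $Y:=\R^{n+2}\setminus\{0\}$, with coordinates $(x,t,\eps)$. On $Y$, degrees refer to the dilations $(\lambda x,\lambda^2t,\lambda\eps)$, generated by $\hat Z:=Z+\eps\partial_\eps$. Fix $0\le\eta\in C_c^\infty(\R^{n+1})$ with $\int\eta=1$, and define
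$$\pi_{\xi,\tau}(x,t,\eps):=(x-\eps\xi,\ t-\eps^2\tau),$$
$$\hat w:=\int(\pi_{\xi,\tau}^*w)\,\eta(\xi,\tau)\,d\xi\,d\tau,\qquad \hat g:=\int(\pi_{\xi,\tau}^*g)\,\eta(\xi,\tau)\,d\xi\,d\tau.$$
These are smooth on $Y$. Indeed, near a point with $\eps=0$ the argument of $w$ and $g$ stays away from the origin. Near a point with $\eps\ne0$, we take this argument as the variable of integration. Then locally integrable functions are integrated against smooth compactly supported kernels.

The differential of $\pi_{\xi,\tau}$ maps $(v_x,v_t,v_\eps)$ to $(v_x-v_\eps\xi,\ v_t-2\eps v_\eps\tau)$. This vanishes for almost all $(\xi,\tau)\in\{\eta>0\}$ only if $v=0$, so $\hat g$ is positive definite. Since $\pi_{\xi,\tau}$ commutes with the dilations, $\hat w$ and $\hat g$ have degree $-4\beta$, and
\begin{equation}\label{cone}
\hat g(\hat Z,\cdot)=-\beta\,d\hat w.
\end{equation}
For fixed $\eps\ne0$, the functions $\hat w$ and $\hat g_{lm}$ ($0\le l,m\le n$) are convolutions of $w$ and $g_{lm}$ with the same kernel. Therefore
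\begin{equation}\label{slice}
\omega[\hat w,(\hat g_{lm})]=0\quad\hbox{for each fixed }\eps\ne0.
\end{equation}

\smallskip\noindent{\bf Step 3: The solution.}
Set $\varrho:=\hat w^{1/2}$ and $\Sigma:=\{\varrho=1\}$. Each orbit of the dilations meets $\Sigma$ exactly once, and transversally. So there is a diffeomorphism $\iota:\Sigma\to S^{n+1}\subset\R^{n+2}$, and we have coordinates $(\varrho,\vartheta)\in(0,\infty)\times\Sigma$ on $Y$ in which $\hat Z=-2\beta\varrho\,\partial_\varrho$. By \eqref{cone} and homogeneity,
$$\hat g=d\varrho^2+\varrho^2\gamma$$
for a Riemannian metric $\gamma$ on $\Sigma$.

Let $\Psi:=(\iota,\iota\otimes\iota)$, so that $|\Psi|^2=2$. For small $\delta>0$, the tensor $\gamma-\delta^2|d\Psi|^2$ is a metric. By Nash's theorem \cite{N}, every closed smooth Riemannian manifold embeds smoothly and isometrically in a Euclidean space whose dimension depends only on that of the manifold. Let $(\psi_1,\dots,\psi_d)$ be such an embedding for this metric. With $c:=\delta/\sqrt d$, set
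$$\Theta:=\Bigl(\sqrt{1-3\delta^2},\ \delta\Psi,\ \bigl(c\cos(\psi_k/c),\ c\sin(\psi_k/c)\bigr)_{k=1}^d\Bigr).$$
Then $\Theta$ embeds $(\Sigma,\gamma)$ isometrically in the unit sphere of $\R^{N-1}$, where $N$ does not depend on $\delta$. The image is close to a point if $\delta$ is small. After a rotation we may thus assume that all components of $\Theta$ are positive. The components of $\Theta$ span all polynomials of degree at most two in $\iota$. Hence
\begin{equation}\label{jet}
\begin{gathered}
\hbox{at any point of $\Sigma$, any smooth function has the same 2-jet}\\
\hbox{as some linear combination of the components of $\Theta$.}
\end{gathered}
\end{equation}

Define $\bU:=\varrho\,\Theta(\vartheta)$. This map has degree $-2\beta$ and embeds $Y$ onto a cone $S\subset\R^{N-1}\setminus\{0\}$ with compact cross-section. It satisfies $|\bU|^2=\hat w$ and $|d\bU|^2=\hat g$. The function
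$$U(x,t):=(\bU(x,t,1),0)\in[0,\infty)^N$$
is smooth, and it satisfies \eqref{decay} by homogeneity.

\smallskip\noindent{\bf Step 4: The potential.}
Set $\bF:=P\bU$ and $\Gamma:=\bU\cdot\bF/(p+1)$. Their degrees are $-2\beta p$ and $-\nu$. For $\eps\ne0$, the one-form $\bF\cdot d\bU-d\Gamma$ vanishes on $\partial_0,\dots,\partial_n$, by \eqref{omega} and \eqref{slice}. It also vanishes on $\hat Z$, since $-2\beta\,\bF\cdot\bU+\nu\Gamma=0$. These vectors span the tangent space when $\eps\ne0$. By continuity,
\begin{equation}\label{exact}
d\Gamma=\bF\cdot d\bU\quad\hbox{on }Y.
\end{equation}

Regard $\bF$ and $\Gamma$ as functions on $S$. They are homogeneous in the usual sense, of degrees $p$ and $p+1$. The nearest point projection $\Pi$ onto $S$ is smooth and $1$-homogeneous in a conical neighbourhood of $S$. There we set
$$G_0(W):=\Gamma(\Pi W)+\bF(\Pi W)\cdot(W-\Pi W).$$
On $S$, the normal part of $\nabla G_0$ equals that of $\bF$ by construction, and the tangential parts agree by \eqref{exact}. Multiplying by a $0$-homogeneous cutoff, we obtain a $(p+1)$-homogeneous function $G_0$ on $\R^{N-1}$, smooth outside the origin, with $\nabla G_0=\bF$ on $S$.

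Choose a $p$-homogeneous function $H\ge0$ on $\R^{N-1}$, smooth outside the origin, whose zero set is $S\cup\{0\}$. Let $q:=p$ in case (i); in case (ii), $q$ is given. Define
$$G(W,v):=G_0(W)-vH(W)-\frac{|v|^qv}{q+1},\qquad (W,v)\in\R^{N-1}\times\R.$$
Then $G\in C^{1+\alpha}_{loc}$ for some $\alpha>0$, and $\nabla G$ has the homogeneity or growth stated in the theorem. System \eqref{model} reads
$$PW=\nabla G_0(W)-v\nabla H(W),\qquad Pv=-H(W)-|v|^q,$$
and $U$ is a solution.

\smallskip\noindent{\bf Step 5: Nonexistence of stationary solutions.}
Let $(W,v)$ be a stationary solution, with $v\ge0$ in case (i). We denote its variable by $y\in\R^n$. Then $\Delta v\ge|v|^q$, and we claim that $v\equiv0$. In case (i) this is the Keller--Osserman theorem \cite{O}. In case (ii), let $q':=q/(q-1)$ and test the inequality with $\zeta^{2q'}$, where $\zeta$ is a cutoff at scale $R$. H\"older's inequality gives $\int_{|y|<R}|v|^q\le CR^{n-2q'}\to0$.

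It follows that $H(W)\equiv0$, so $W$ takes values in $S\cup\{0\}$. Suppose that $O:=\{W\ne0\}$ is nonempty. On $O$, the function $W$ is smooth, $W=\bU\circ\Xi$ for a smooth map $\Xi:O\to Y$, and $-\Delta W=(P\bU)\circ\Xi$. We claim that
\begin{equation}\label{all}
-\Delta(\varphi\circ\Xi)=(P\varphi)\circ\Xi
\end{equation}
for every smooth scalar function $\varphi$ of degree $-2\beta$ on a dilation invariant open subset of $Y$. Indeed, $\varphi/\varrho$ depends only on $\vartheta$. By \eqref{jet}, at any given point $\varphi$ has the same 2-jet as a linear combination of the components of $\bU$, and for these \eqref{all} holds.

Let $T$ be the $t$-component of $\Xi$. If $T\equiv0$ in $O$, then \eqref{all} with $\varphi=t\varrho^p$ gives $0=\varrho^p\circ\Xi$, which is impossible. So $T$ has no zeros in some ball in $O$. There we use $\varphi:=|t|^{-\beta}$ and the functions $\chi_i:=x_i|t|^{-1/2}$ of degree zero. First, \eqref{all} gives
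\begin{equation}\label{T}
\bigl|\Delta(|T|^{-\beta})\bigr|=\beta|T|^{-\beta-1}.
\end{equation}
Next, we have the identity
$$P(\varphi\chi_i\chi_j)-\chi_iP(\varphi\chi_j)-\chi_jP(\varphi\chi_i)+\chi_i\chi_jP\varphi=-2\varphi\,\nabla_x\chi_i\cdot\nabla_x\chi_j,$$
and the same identity holds for $-\Delta_y$ and the compositions with $\Xi$. Applying \eqref{all} to the four terms, we get
$$\nabla(\chi_i\circ\Xi)\cdot\nabla(\chi_j\circ\Xi)=|T|^{-1}\delta_{ij}.$$
Thus $\chi\circ\Xi$ is a smooth conformal map of a ball into $\R^n$, with stretching factor $|T|^{-1/2}$. Since $n\ge3$, Liouville's theorem on conformal maps shows that it is a M\"obius transformation. Hence either $T$ is constant, or $|T|=c|y-y_0|^4$ for some $c>0$ and $y_0\in\R^n$. The first alternative contradicts \eqref{T}. In the second, the left-hand side of \eqref{T} is a multiple of $|y-y_0|^{-4\beta-2}$, and the right-hand side is a nonzero multiple of $|y-y_0|^{-4\beta-4}$. This is also impossible, so $W\equiv0$. \qed

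\section{Proof of Theorem~\ref{thmD}}

Let $u$ solve \eqref{scal} with $0<u\le M$, and set $G(s):=\int_0^sf$. Testing the equation with a cutoff gives
\begin{equation}\label{mass}
\int_{Q(z,R)}f(u)\le CR^{-2}\int_{Q(z,2R)}u\le CR^n.
\end{equation}
Since $f>0$ on $[s,M]$ for each $s>0$, it follows that
\begin{equation}\label{thin}
|\{u\ge s\}\cap Q(z,R)|\le C_sR^n\qquad\hbox{for all $z$ and $R$}.
\end{equation}
In particular, the set $\{u\ge s\}$ cannot contain arbitrarily large cylinders.

\smallskip\noindent{\bf Case (i).}
Let $B$ be a ball and $\zeta\in C_c^\infty(B)$, $0\le\zeta\le1$. We claim that
\begin{equation}\label{pos}
\int G(\zeta u(\cdot,t_0))\,dx\le\frac12\int|\nabla(\zeta u(\cdot,t_0))|^2\,dx\qquad\hbox{for all }t_0.
\end{equation}
Suppose not. The solution of the equation in $B$ with zero boundary values and initial value $\zeta u(\cdot,t_0)$ lies between $0$ and $u$ and has negative energy. A sequence of its time translates therefore converges to a steady state $\phi\ge0$, $\phi\not\equiv0$, which we extend by zero. A subsequence of the same translates of $u$ converges to a solution $\tilde u$ of \eqref{scal} with $\phi(x)\le\tilde u(x,t)\le M$ for all $x,t$.

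The set of $y\in\R^n$ such that $\tilde u\ge\phi(\cdot-y)$ in $\R^n\times\R$ is closed and nonempty. We show that it is open. Let $y$ belong to it. Any limit of time translates of $\tilde u$ lies above $\phi(\cdot-y)$, so it is positive by the strong maximum principle. By the strong comparison principle in $B+y$, it lies strictly above $\phi(\cdot-y)$. By compactness, $\tilde u-\phi(\cdot-y)$ has a positive lower bound on $B'\times\R$ for each ball $B'$, and openness follows. Hence the set is $\R^n$, and $\tilde u\ge\max\phi$ everywhere. This contradicts \eqref{thin} for $\tilde u$ and proves \eqref{pos}.

By \eqref{thin}, $\int_{Q_R}u=o(R^{n+2})$ as $R\to\infty$. Then \eqref{mass}, \eqref{en2} and \eqref{pos} show in turn that the integrals of $f(u)$, $|\nabla u|^2$ and $G(u)$ over $Q_R$ are $o(R^n)$. By \eqref{en1}, $\int_{Q_R}u_t^2=o(R^{n-2})$, so $u_t\equiv0$. A bounded superharmonic function in $\R^n$, $n\le2$, is constant, and this contradicts $f(u)>0$.

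\smallskip\noindent{\bf Case (ii).}
Set $L(\lambda):=\sup_{0<s\le\lambda}f(s)/s$. We first prove that
\begin{equation}\label{ball}
u(\cdot,t_0)\ge\lambda\hbox{ in a ball of radius }r\quad\Longrightarrow\quad L(\lambda)\le C_nr^{-2},
\end{equation}
where $C_n:=4(n+1)(n+2)^{2p_S}$. Suppose that $r^2f(s)/s>C_n$ for some $s\le\lambda$. After translating and rescaling $u$, $x$ and $t$, we may assume that $s=f(s)=1$, that $u(x,0)\ge1$ for $|x|<r$, and that $r^2>C_n$. The monotonicity of $h$ gives $f(\sigma)\ge\sigma^{p_S}$ for $\sigma\le1$.

Set $\chi:=1-|x|^2/(r^2+2t)$ and $\psi:=\chi^2$ in the region $\{t\ge0,\ \chi\ge0\}$. Then
$$\psi_t-\Delta\psi=\frac{4\chi(n+1-\chi)-8(1-\chi)}{r^2+2t}.$$
This is negative if $\chi\le1/(n+2)$, and otherwise it is at most $4(n+1)/r^2\le\psi^{p_S}$. Hence $(\partial_t-\Delta)(\psi-u)\le p_S(\psi-u)$ wherever $\psi>u$. Also $\psi\le u$ on the parabolic boundary of the region. The maximum principle gives $u\ge\psi$. Since $\psi\to1$ locally uniformly as $t\to\infty$, this contradicts \eqref{thin}. Thus \eqref{ball} holds.

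By \eqref{ball} and the continuity of $f$, the function $L$ is finite. The monotonicity of $h$ gives
\begin{equation}\label{Ls}
L(\mu)\le(\mu/\lambda)^{p_S-1}L(\lambda)\qquad(\lambda\le\mu).
\end{equation}
So Theorem~\ref{thmA} applies with $K=[0,\infty)$ and yields $V_k\to V=V(y)$, where $0\le V\le1$ and $V\not\equiv0$. The limit is not constant. Indeed, if $V\equiv a>0$, then \eqref{ball} gives $L(a\lambda_k/2)/L(\lambda_k)\to0$, contrary to \eqref{Ls}.

The nonlinearity in \eqref{eqVk} is $s^{p_S}h_k(s)$, where $h_k$ is a positive multiple of $h(\lambda_k\,\cdot)$ and $h_k(s)\le s^{1-p_S}$ on $(0,1]$. By Helly's theorem we may assume that $h_k\to\bar h$ pointwise on $(0,1]$, with $\bar h$ nonincreasing. Put $\bar h:=0$ on $(1,\infty)$ and $\bar f(s):=s^{p_S}\bar h(s+)$. The function $V\in W^{2,q}_{loc}$ is superharmonic, hence positive. Passing to the weak limit in \eqref{eqVk} gives
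$$0\le V^{p_S}\bar h(V+)\le-\Delta V\le V^{p_S}\bar h(V-)\quad\hbox{a.e.}$$
The function $\bar h$ has at most countably many jumps, and $\Delta V=0$ a.e.\ on each level set of $V$. Therefore $-\Delta V=\bar f(V)$ a.e.\ in $\R^n$.

We now use the theorem of Li and Zhang \cite[Theorem 1.3]{LZ}: if $n\ge3$, $\bar f$ is locally bounded on $(0,\infty)$, $s^{-p_S}\bar f(s)$ is nonincreasing, and $-\Delta V=\bar f(V)$ has a nonconstant positive continuous superharmonic solution in $\R^n$, then $s^{-p_S}\bar f(s)$ is a positive constant on $(0,\sup V)$. Thus $\bar h$ is a positive constant near zero. On the other hand, \eqref{strict} and $\lambda_k\le M$ provide $c>1$ such that $\bar h(\theta s)\ge c\bar h(s)$ for all small $s$. This contradiction completes the proof. \qed

\end{document}
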